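# A model-independent proxy for the baryon–strangeness correlator in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a hadronic proxy for $-\chi_{11}^{BS}/\chi_2^S$ that becomes exact as $\mu_B\to0$, for any hadron spectrum, decay table and interaction. It combines the particle-to-antiparticle ratios of $\Lambda$ and $\Omega$ with the correlations between these hyperons and other measurable hadrons. Its error is of order $(\mu_B/T)^2$, and we show that no function of the same multiplicities can improve on this order. The two hyperons may have different kinematic cuts, and the effects of volume fluctuations and global charge conservation cancel. For a Boltzmann Hadron Resonance Gas (HRG) with at most one kaon per baryon decay, we also obtain a formula that is exact at any non-zero $\mu_B$.

## Introduction and setup

At small baryon density, QCD passes from hadronic to quark degrees of freedom through a crossover [1]. The carriers of strangeness change across this region, and the change is tracked by the ratio [2]

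$$
r=-\frac{\chi_{11}^{BS}}{\chi_2^S}=-\frac{\mathrm{Cov}(B,S)}{\mathrm{Var}(S)},\qquad
\chi^{BQS}_{ijk}=\frac{\partial^{\,i+j+k}(p/T^4)}{\partial\hat\mu_B^i\,\partial\hat\mu_Q^j\,\partial\hat\mu_S^k},
\tag{1}
$$

with $\hat\mu_i=\mu_i/T$. This ratio is known from lattice simulations [3–5]. Experiments cannot evaluate it directly, because they miss the neutrons, the strangeness of the neutral kaons and part of the hyperons.

Bellwied *et al.* [3,4] proposed the proxy $\sigma_\Lambda^2/(\sigma_K^2+\sigma_\Lambda^2)$, formed from the net-$\Lambda$ and net-kaon variances. Its agreement with $r$ is a numerical finding in the HRG model, and it requires equal cuts for all species. Further proxies have been tested in event generators [6], and STAR uses the covariances of protons, kaons and $\Lambda$ [7]. Preliminary data agree with the lattice at high energies, but differ sizably below $\sqrt{s_{NN}}=39$ GeV [5].

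A second approach starts from mean yields. Summing them into susceptibilities [8] requires decay channels that are partly unknown [5]. Closest to our work, Bazavov *et al.* [9] used the link that strangeness neutrality provides between $r$ and $\mu_S/\mu_B$ (see also [10]), and fitted the latter to antihyperon-to-hyperon ratios. That fit assumes that each ratio is set by the fugacity of the hyperon alone, which decays and interactions spoil. To our knowledge, none of these observables equals $r$ in an interacting system, even as $\mu_B\to0$.

In this contribution we construct one that does. We take the use of neutrality from [9,10]. Isospin has been used in other ways to deal with undetected particles [11,12], and the correlations we need are integrals of generalized balance functions [13]. The new step is to combine these ingredients so that every unmeasured contribution drops out. All our results are analytic.

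We make three assumptions.

1. The observed system starts in a grand canonical state, with arbitrary interactions, whose expectation values are analytic around $\hat\mu_i=0$. Its later evolution, including hadronization, rescattering and strong decays, conserves $B$, $Q$ and $S$.
2. The Hamiltonian and the evolution are invariant under charge conjugation $\mathcal C$ and under the exchange $\mathcal M:u\leftrightarrow d$, as in the simulations of [3–5].
3. The system is strangeness neutral, $\langle S\rangle=0$.

Since $Q=I_3+(B+S)/2$, the chemical potentials enter through

$$
W=xB+yS+zI_3,\qquad x=\hat\mu_B+\tfrac12\hat\mu_Q,\quad y=\hat\mu_S+\tfrac12\hat\mu_Q,\quad z=\hat\mu_Q .
$$

We write $\mu=(x,y,z)$ and take $z=O(x)$, which covers the usual condition $\langle Q\rangle=0.4\langle B\rangle$. The factor $e^W$ only reweights the sectors of fixed charges, and the evolution does not mix these sectors. Therefore, for any function $O$ of the final hadrons and their momenta,

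$$
\langle O\rangle_\mu=\frac{\langle O\,e^W\rangle_0}{\langle e^W\rangle_0},\qquad
\langle O^{\mathcal C}\rangle_\mu=\langle O\rangle_{-\mu},\qquad
\langle O^{\mathcal M}\rangle_{(x,y,z)}=\langle O\rangle_{(x,y,-z)} .
\tag{2}
$$

Hadrons are counted before weak decays, bound nucleons are counted as nucleons, and $\Lambda$ includes $\Sigma^0$. With the net numbers $\widetilde A=N_A-N_{\bar A}$,

$$
\begin{aligned}
B&=\widetilde p+\widetilde n+\widetilde\Lambda+\widetilde\Sigma^++\widetilde\Sigma^-+\widetilde\Xi^0+\widetilde\Xi^-+\widetilde\Omega,\\
S&=\widetilde K^++\widetilde K^0-\widetilde\Lambda-\widetilde\Sigma^+-\widetilde\Sigma^--2\widetilde\Xi^0-2\widetilde\Xi^--3\widetilde\Omega .
\end{aligned}
\tag{3}
$$

We call *measured* the species $\pi^+$, $K^+$, $p$, $\Lambda$, $\Sigma^+$, $\Xi^-$, $\Omega$ and their antiparticles. This is the list of [3] with the addition of $\Sigma^+$, whose yield and pair correlations have since been measured in pp collisions [14]. In the Boltzmann HRG model the $\Sigma^+$ will drop out of our proxy.

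We first show that these species set a limit on any proxy. Take $z=0$ and consider a gas of independent, Poisson-distributed clusters. A cluster of activity $A$ has mean number $Ae^{W}$, and its anticluster $Ae^{-W}$. We choose:

| cluster | $\Lambda$ | $K^+,\ K^0$ | $p,\ n$ | $pK^0,\ nK^+$ | $K^+K^0$ | $pn$ |
|---|---|---|---|---|---|---|
| activity of each | $\lambda$ | $\kappa$ | $\nu$ | $\theta$ | $\kappa_2$ | $\nu_2$ |

This gas obeys Eq. (2). The pairs represent isoscalar $KN$, $KK$ and $NN$ correlations, and each has exactly one measured member. The measured multiplicities are thus independent Poisson variables, with means $\lambda e^{\pm(x-y)}$ for $\Lambda,\bar\Lambda$ and

$$
\langle N_{K^\pm}\rangle=e^{\pm y}\left(\kappa+\theta e^{\pm x}+\kappa_2e^{\pm y}\right),\qquad
\langle N_{p,\bar p}\rangle=e^{\pm x}\left(\nu+\theta e^{\pm y}+\nu_2e^{\pm x}\right).
\tag{4}
$$

Let gas I have $\kappa_2=\nu_2=0$ and $\theta=\epsilon\lambda/2$, with $\epsilon>0$ small. We denote by $r_0$ the value of $r$ at $\mu=0$. Here

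$$
r_0=\frac{\lambda-2\theta}{\lambda+2(\kappa+\theta)} .
\tag{5}
$$

Varying $\theta$ at fixed $\kappa+\theta$ and $\nu+\theta$ changes $r_0$, but leaves the measured distribution at $\mu=0$ unchanged. Hence *no function of the measured moments that is continuous at $\mu=0$ can tend to $r_0$ in general*. This applies to all ratios of variances and covariances with a non-vanishing denominator, such as those in [3,4,7].

Now take $x>0$ and fix $y$ by neutrality in gas I, so that $y=r_0x+O(x^3)$. Let gas II have the same $\lambda$, no $KN$ pairs, and

$$
\kappa_2'=\theta\frac{\sinh x}{\sinh y},\quad
\nu_2'=\theta\frac{\sinh y}{\sinh x},\quad
\kappa'=\kappa+\theta\cosh x-\kappa_2'\cosh y,\quad
\nu'=\nu+\theta\cosh y-\nu_2'\cosh x .
$$

For small $\epsilon$ these activities are positive and have finite limits as $x\to0$. By Eq. (4) the two gases have the same measured distribution. Gas II is also neutral, because $\langle S\rangle=2\langle\widetilde K^+\rangle-\langle\widetilde\Lambda\rangle$ in both.

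A cluster and its anticluster contribute $2A\,BS\cosh W$ to $\mathrm{Cov}(B,S)$, $2A\,S^2\cosh W$ to $\mathrm{Var}(S)$, and $2A\,S\sinh W$ to $\langle S\rangle$. Eliminating $\kappa$ and $\kappa'$ with $\langle S\rangle=0$ gives

$$
r_{\rm I}=\frac{\sinh y}{\sinh x}\,\frac{\cosh(x-y)-\epsilon\cosh(x+y)}{1-\epsilon},\qquad
r_{\rm II}=\frac{\sinh y}{\sinh x}\,\frac{\cosh(x-y)}{1+2\epsilon\sinh^2y},
$$

and therefore

$$
r_{\rm II}-r_{\rm I}=2\epsilon r_0^2\left(\frac1{1-\epsilon}-r_0\right)x^2+O(x^4).
\tag{6}
$$

The coefficient is positive, since $0<r_0<1$. By continuity it stays positive if the same small amounts of $\Sigma$, $\Xi$ and $\Omega$ are added to both gases. Any function of the measured distribution misses $r$ by at least half of this difference in one of them. Thus *an error of order $\hat\mu_B^2$ is the best that Eq. (2) and neutrality allow*.

## Proxy for $-\chi_{11}^{BS}/\chi_2^S$

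The $\Lambda$ and the $\Omega$ are mapped onto themselves by $\mathcal M$, and we use them as tags. For $a=\Lambda,\Omega$, let $N_a$ and $N_{\bar a}$ be the numbers of hyperons and antihyperons in an arbitrary momentum region. The region must be the same for $a$ and $\bar a$, but may differ between $\Lambda$ and $\Omega$. We define

$$
\ell_a=\frac12\ln\frac{\langle N_a\rangle}{\langle N_{\bar a}\rangle},\qquad
[O]_a=\frac12\left(\frac{\langle N_aO\rangle}{\langle N_a\rangle}-\frac{\langle N_{\bar a}O\rangle}{\langle N_{\bar a}\rangle}\right).
\tag{7}
$$

Replacing each unmeasured hadron in Eq. (3) by its partner under $\mathcal M$ gives

$$
\begin{aligned}
B_{\rm m}&=2\widetilde p+\widetilde\Lambda+2\widetilde\Sigma^++2\widetilde\Xi^-+\widetilde\Omega,\\
S_{\rm m}&=2\widetilde K^+-\widetilde\Lambda-2\widetilde\Sigma^+-4\widetilde\Xi^--3\widetilde\Omega .
\end{aligned}
\tag{8}
$$

These sums run over the whole system and include the tag itself. With $b_a=[B_{\rm m}]_a$ and $s_a=[S_{\rm m}]_a$, our proxy is

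$$
\boxed{\;\widetilde C=\frac{\ell_\Lambda\,b_\Omega-\ell_\Omega\,b_\Lambda}{\ell_\Omega\,s_\Lambda-\ell_\Lambda\,s_\Omega}\;}
\tag{9}
$$

It contains only first and second moments of measured multiplicities. We require that $D=b_\Omega s_\Lambda-b_\Lambda s_\Omega$ does not vanish at $\mu=0$. This quantity is measurable, and equals 2 for uncorrelated hadrons. Our main result is that, *under assumptions 1–3 and for $D\neq0$,*

$$
\widetilde C=-\frac{\chi_{11}^{BS}}{\chi_2^S}+O(\hat\mu_B^2).
\tag{10}
$$

The derivation has three steps.

*The tags do not distinguish $B_{\rm m},S_{\rm m}$ from $B,S$.* Let $O$ be odd under $\mathcal C$, and set $G(\mu)=\langle N_aO\rangle_\mu/\langle N_a\rangle_\mu$. By Eq. (2),

$$
[O]_a=\tfrac12\left[G(\mu)+G(-\mu)\right],
\tag{11}
$$

which is even in $\mu$. If $O$ is also odd under $\mathcal M$, then $G$ is odd in $z$, because $N_a$ is invariant. In that case $[O]_a$ vanishes at $z=0$, and its expansion begins with the terms $xz$ and $yz$. The differences

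$$
\begin{aligned}
B-B_{\rm m}&=(\widetilde n-\widetilde p)+(\widetilde\Sigma^--\widetilde\Sigma^+)+(\widetilde\Xi^0-\widetilde\Xi^-),\\
S-S_{\rm m}&=(\widetilde K^0-\widetilde K^+)-(\widetilde\Sigma^--\widetilde\Sigma^+)-2(\widetilde\Xi^0-\widetilde\Xi^-)
\end{aligned}
$$

are odd under both operations. Hence

$$
b_a=[B]_a+O(xz,yz),\qquad s_a=[S]_a+O(xz,yz).
\tag{12}
$$

*The same correlations fix the yield ratios.* Differentiating the first relation in Eq. (2) gives $\partial_x\ln\langle N_a\rangle=\langle N_aB\rangle/\langle N_a\rangle-\langle B\rangle$, and likewise for $\bar a$ and for $y$. Thus

$$
\partial_x\ell_a=[B]_a,\qquad \partial_y\ell_a=[S]_a .
$$

By Eq. (2), $\ell_a$ is odd in $\mu$ and even in $z$. Together with Eqs. (11) and (12), this gives

$$
\ell_a=x\,b_a+y\,s_a+O(\mu^3).
\tag{13}
$$

*Neutrality fixes $y/x$.* The mean strangeness is also odd in $\mu$ and even in $z$, so

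$$
0=\frac{\langle S\rangle}{VT^3}=x\,\chi_{11}^{BS}(T,0)+y\,\chi_2^S(T,0)+O(\mu^3).
$$

Since $\chi_2^S>0$, the solution is $y=r_0x+O(x^3)$, whatever the value of $z/x$. Inserting Eq. (13) into Eq. (9), we find

$$
\ell_\Lambda b_\Omega-\ell_\Omega b_\Lambda=yD+O(x^3),\qquad
\ell_\Omega s_\Lambda-\ell_\Lambda s_\Omega=xD+O(x^3).
\tag{14}
$$

Therefore $\widetilde C=r_0+O(x^2)$. The ratio $r$ is even in $\mu$, so $r=r_0+O(x^2)$ as well, and Eq. (10) follows.

The proxy thus reaches the order allowed by Eq. (6). It avoids the obstruction of Eq. (5) because its numerator and denominator both vanish at $\mu=0$. The mechanism is that of an instrumental variable in statistics. A combination of the two tags is uncorrelated with $B+r_0S$, just as $S$ is, and can replace one factor of $S$ in each covariance of Eq. (1). Since this combination is invariant under $\mathcal M$, the other factor can be replaced by its measured version.

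In the Boltzmann HRG model, hadrons are correlated only if they come from the same resonance. If no resonance decays into more than one baryon or antibaryon, then $b_a=1$ and $s_a=S_a+\delta_a$, where $S_a$ is the strangeness of the tag and $\delta_a=2[\widetilde K^+]_a$. Only $\Lambda$, $\Omega$ and charged kaons remain:

$$
\widetilde C=\frac{\ell_\Lambda-\ell_\Omega}{(3-\delta_\Omega)\,\ell_\Lambda-(1-\delta_\Lambda)\,\ell_\Omega}.
\tag{15}
$$

The measured $\delta_a$ account for channels such as $N^*\to\Lambda K$ and $\Xi^*\to\Lambda\bar K$, including those of undiscovered resonances. Omitting them gives the yield estimate of [9] for these two species. By Eq. (13) that estimate tends to

$$
r_0\,\frac{2+\delta_\Lambda-\delta_\Omega}{2+r_0(3\delta_\Lambda-\delta_\Omega)},
$$

so its error persists as $\mu_B\to0$.

## Proxy at finite chemical potential

By Eq. (6), removing the $O(\hat\mu_B^2)$ error requires more input. We now work in the Boltzmann HRG model at $\mu_Q=0$, so that $x=\hat\mu_B>0$ and $y=\hat\mu_S>0$. Mesons have $|S|\le1$ and do not decay into baryons. Baryons have $S=-k$ with $k=0,\dots,3$, and each of their decay chains ends in one baryon and at most one kaon or antikaon. Masses and branching ratios are otherwise arbitrary, subject to assumption 2.

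We use the standard decomposition into strangeness sectors (see e.g. [4]). Let $U_M$ and $U_k$ be the mean primordial numbers, at $\mu=0$, of mesons with $S=1$ and of baryons with $S=-k$. With $x_k=x-ky$,

$$
\begin{aligned}
\tfrac12\langle S\rangle&=U_M\sinh y-\textstyle\sum_k kU_k\sinh x_k,\\
\tfrac12\mathrm{Var}(S)&=U_M\cosh y+\textstyle\sum_k k^2U_k\cosh x_k,\\
-\tfrac12\mathrm{Cov}(B,S)&=\textstyle\sum_k kU_k\cosh x_k .
\end{aligned}
$$

Neutrality eliminates $U_M$. Setting $t_k=\tanh x_k$, we obtain

$$
\frac1r=\sum_{k=1}^3w_kf_k,\qquad f_k=k+t_k\coth y,\qquad
w_k=\frac{kU_k\cosh x_k}{\sum_j jU_j\cosh x_j}.
\tag{16}
$$

The addition formula $t_k-t_{k+1}=(1-t_kt_{k+1})\tanh y$ implies $f_{k+1}-f_k=t_kt_{k+1}$. Since $\sum_kw_k=1$,

$$
\frac1r=\frac{\sinh x}{\sinh y\,\cosh(x-y)}+(w_2+w_3)\,t_1t_2+w_3\,t_2t_3 .
\tag{17}
$$

Every quantity on the right can be measured if $K^0_S$ is added to our list. Let $N_K=N_{K^+}+N_{K^-}+2N_{K^0_S}$, which counts each kaon or antikaon once on average. For $a=p,\Lambda,\Sigma^+,\Xi^-,\Omega$, define

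$$
c_a=\mathrm{Cov}(N_a,N_K),\qquad v_a=\langle N_a\rangle-c_a,\qquad k_a=|S_a| .
$$

Let $A_a^\sigma$ be the mean number, at $\mu=0$, of baryons $a$ emitted together with a kaon of strangeness $\sigma=\pm1$, or with no kaon for $\sigma=0$. Their parents belong to the sector $k_a-\sigma$. The primordial multiplicities are independent Poisson variables, so $c_a$ counts the baryon–kaon pairs with a common parent:

$$
c_a=e^{x_{k_a}}\left(A_a^+e^{y}+A_a^-e^{-y}\right),\qquad v_a=e^{x_{k_a}}A_a^0 .
\tag{18}
$$

For antibaryons the signs of $x$ and $y$ are reversed. The chemical potentials follow at once:

$$
x-y=\frac12\ln\frac{v_\Lambda}{v_{\bar\Lambda}},\qquad
x-3y=\frac12\ln\frac{v_\Omega}{v_{\bar\Omega}} .
\tag{19}
$$

This step needs no $K^0_S$, because $\mathcal M$ gives $c_a=2\,\mathrm{Cov}(N_a,N_{K^+}+N_{K^-})$ for the two tags. Cuts on the tags only rescale the $A_a^\sigma$, and cancel in Eq. (19).

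For the weights we use momentum-integrated multiplicities. Inverting Eq. (18) gives

$$
A_a^0=\sqrt{v_av_{\bar a}},\qquad
A_a^\pm=\pm\frac{c_a\,e^{-x_{k_a}\pm y}-c_{\bar a}\,e^{x_{k_a}\mp y}}{2\sinh2y},\qquad
U_k=\sum_{k_a-\sigma=k}d_aA_a^\sigma .
\tag{20}
$$

Here $d_a=2$ for $p,\Sigma^+,\Xi^-$ accounts for their unmeasured partners, and $d_a=1$ for $\Lambda,\Omega$. Equations (16)–(20) give $r$ exactly at any non-zero $\mu_B$, with no input from a hadron list or a decay table.

The first term of Eq. (17) needs only Eq. (19), and its error is bounded for every spectrum. For $x\ge3y$, the sum of the other two terms lies between $0$ and $t_2(t_1+t_3)$. With $y=x/4$, this is at most 0.5% of the first term at $x=0.2$ and 4.4% at $x=0.6$. These values correspond roughly to $\sqrt{s_{NN}}=200$ and 39 GeV [5].

## Experimental cuts and comparison to lattice QCD

We return to the general proxy of Eq. (9). Equation (10) was derived for arbitrary cuts on the two tags, so the requirement of equal cuts in [3,4] is removed. The contribution of the tag itself to $b_a$ and $s_a$ is known exactly. Cuts on the other hadrons matter only if they reject particles correlated with the tag.

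In the HRG model this loss is easy to bound. Suppose that, per tagged $a$ or $\bar a$, an average of at most $\eta_a$ charged kaons from the same decay are missed. Then $\delta_a$ shifts by at most $2\eta_a$, and Eq. (15) gives

$$
\left|\Delta\frac1{\widetilde C}\right|\le
\frac{2\left(\eta_\Lambda|\ell_\Omega|+\eta_\Omega|\ell_\Lambda|\right)}{|\ell_\Lambda-\ell_\Omega|}.
\tag{21}
$$

For $\ell_\Omega/\ell_\Lambda=1/3$ the bound is $\eta_\Lambda+3\eta_\Omega$, to be compared with $1/\widetilde C\simeq4$. The loss of any other kaon has no effect.

Volume fluctuations cancel at any chemical potential, as they do for other normalized correlations [15]. At fixed $V$, let $\langle N_a\rangle=Vn_a$, $\langle O\rangle=Vo$ and $\mathrm{Cov}(N_a,O)=Vh_a$. Averaging over $V$ gives

$$
\frac{\langle N_aO\rangle}{\langle N_a\rangle}=\frac{h_a}{n_a}+o\,\frac{\langle V^2\rangle}{\langle V\rangle}.
$$

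The last term is the same for $a$ and $\bar a$, and drops out of $[O]_a$. The $\ell_a$ are also unchanged.

The proxy remains valid when the charges $q=(B,S,I_3)$ are not distributed as in the grand canonical ensemble. Keep the hadron distribution at fixed $q$ unchanged. Let $q$ have any distribution that is even in $I_3$ and has extensive cumulants, with mean $V\rho=V(\rho_B,0,0)$ and covariance matrix $V\Gamma$, where $\Gamma_{SS}>0$. Invariance under $\mathcal M$ then gives $b_a=[B]_a$ and $s_a=[S]_a$.

In the thermodynamic limit, the mean of $N_a$ at fixed $q$ is $Vg_a(q/V)$ with $g_a$ smooth, and that of $N_{\bar a}$ is $Vg_a(-q/V)$. Set $L_a(\rho)=\frac12\ln[g_a(\rho)/g_a(-\rho)]$. Expanding around $q=V\rho$, we have for $V\to\infty$

$$
\ell_a=L_a(\rho),\qquad [q_i]_a=\sum_j\Gamma_{ij}\,\partial_jL_a(\rho).
$$

The function $L_a$ is odd, and even in the isospin density, so $L_a=\alpha_a\rho_B+\gamma_a\rho_S+O(\rho^3)$. At $\rho_S=0$, up to corrections two orders higher in $\rho_B$,

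$$
\ell_a=\alpha_a\rho_B,\qquad
b_a=\alpha_a\Gamma_{BB}+\gamma_a\Gamma_{BS},\qquad
s_a=\alpha_a\Gamma_{BS}+\gamma_a\Gamma_{SS}.
$$

The numerator and denominator of Eq. (9) become $\rho_BE\,\Gamma_{BS}$ and $-\rho_BE\,\Gamma_{SS}$, with $E=\alpha_\Lambda\gamma_\Omega-\alpha_\Omega\gamma_\Lambda$. The factor $E$ does not depend on $\Gamma$. It is non-zero because $D=-E\,(\Gamma_{BB}\Gamma_{SS}-\Gamma_{BS}^2)$ is non-zero in equilibrium. Hence

$$
\widetilde C=-\frac{\Gamma_{BS}}{\Gamma_{SS}}+O(\rho_B^2).
\tag{22}
$$

The proxy therefore follows the charge fluctuations actually present, for instance those frozen in before chemical freeze-out. Mean yields alone cannot do so, since they do not depend on $\Gamma$. For a macroscopic subvolume that is a fraction $f$ of a uniform system with fixed total charges, $\Gamma_{ij}=(1-f)T^3\chi_{ij}$, where $\chi_{ij}$ is the matrix of second-order susceptibilities [16, Eq. (2.26)]. Global conservation then cancels in Eq. (22).

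Several limitations remain. The proxy needs a measurable hyperon asymmetry. With a total of $N$ reconstructed $\Omega$ and $\bar\Omega$, Poisson statistics gives an error of about $N^{-1/2}$ on $\ell_\Omega$. For small $\delta_a$, Eq. (15) turns this into an error of about $(1-r)/(2\hat\mu_B\sqrt N)$ on $\widetilde C$, before the errors on the correlations are added. This favors RHIC over midrapidity at the LHC.

Differences between particle and antiparticle efficiencies must be corrected, and violations of $u\leftrightarrow d$ symmetry are not included. Outside the HRG model, including in Eq. (22), the correlations of the tags with $\Sigma^+$ are needed. All the pair correlations must then be integrated over the momenta of the associated hadron, as for a balance function.

Once these measurements are made, $\widetilde C$ at small $\mu_B$ can be compared directly with the lattice value of $-\chi_{11}^{BS}/\chi_2^S$, with no hadronic model in between.
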